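\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\RRep}{\mathcal{R}\mathrm{ep}^{\infty}}
\newcommand{\URRep}{\hat{\mathcal{R}}\mathrm{ep}^{\infty}}
\newcommand{\dce}{d_{\mathrm{CE}}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ba}{\boldsymbol{\alpha}}

\begin{document}
\title{A short proof of the van Est theorem\\ for representations up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the van Est theorem of Arias Abad and Sch\"atz for
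representations up to homotopy of any length. The differentiation functor and the
isomorphism theorem both come from one splitting of the van Est double complex with
trivial coefficients. We also prove the rigidity conjecture of Crainic and Moerdijk
directly, by averaging.
\end{abstract}

\tableofcontents

\section{Introduction}

The van Est theorem compares the cohomology of a Lie groupoid $G$ with that of its Lie
algebroid $A$. Crainic \cite{Crainic} proved it with coefficients in a representation.
The adjoint coefficients needed in deformation theory exist only as representations up
to homotopy (\cite{AC1,AC2}), and this case is due to Arias Abad and Sch\"atz \cite{AS}.
They defined a differentiation functor $\Psi$ and showed that
\[ \Psi: H^n(G,E)\longrightarrow H^n(A,\Psi(E)) \]
is an isomorphism for $a\le n\le a+l$ when $E=\bigoplus_{j=a}^bE^j$ and the source fibers
are $l$-connected. Their proof first checks the structure equations of $\Psi(E)$ tensor by
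tensor. It then strictifies $E$ over submersion groupoids, applies Crainic's theorem to
those, and descends along a semisimplicial resolution of $G$, with two spectral sequence
comparisons. For two-term representations, Cabrera and Drummond \cite{CD} gave another
proof by applying Crainic's theorem to a VB-groupoid.

Our aim is to prove the general theorem without any of these steps. A unital
representation up to homotopy is a dg module over the algebra $C$ of normalized cochains
on $G$, and differentiation is extension of scalars along the van Est map
$C\to\Omega(A)$. We factor this map through the normalized van Est double complex,
\[ C\hookrightarrow W\twoheadrightarrow\Omega(A), \]
and show that the kernel of the second arrow is contractible \emph{by a $C$-linear
homotopy}. It therefore stays contractible after tensoring with any representation up to
homotopy. The cokernel of the first arrow is handled by the de Rham theory of the fibers
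of a submersion, which is the only result we quote for this theorem. We also obtain
injectivity in degree $a+l+1$, and need only homological connectivity.

The double complex is the one used in \cite{Crainic}. Li-Bland and Meinrenken \cite{LBM}
derived the van Est map and its multiplicativity from it by the perturbation lemma (see
also \cite{MS}), and our projection $W\to\Omega(A)$ is a variant of theirs. The dg module
description of representations is from \cite{AC1,AC2}. Extension of scalars for such
modules is familiar from Block's work \cite{Block}, and differentiation as a quotient of
$C$ appears in \cite{CdH,Dorsch}. What we add is the $C$-linear contraction, which removes
the representation from the argument.

The application in \cite{AS} is Conjecture 1 of Crainic and Moerdijk \cite{CM}: if $G$ is
proper with $2$-connected source fibers, then $H^2_{\mathrm{def}}(A)=0$. The proof there,
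like the routes through \cite{CD} and \cite{CMS}, combines a van Est theorem for adjoint
coefficients with a vanishing theorem for groupoid cohomology. We instead solve the
cocycle equation with vector fields on $G$ and average the solution. In particular we do
not need, and do not reprove, the identification $\Psi(\mathrm{Ad})=\mathrm{ad}$ of
\cite{AS}. The model for this argument is the classical averaging proof for compact
groups. Related arguments are M\u{a}rcu\c{t}'s vanishing lemma for ordinary
representations \cite{Marcut} and the use of relative deformation complexes in \cite{SV}.

Section \ref{s:prelim} fixes conventions and states the two results we quote. Section
\ref{s:diff} contains the splitting of $W$ (Proposition \ref{splitting}) and the
differentiation functor (Theorem \ref{functor}). In Section \ref{s:vanest} we prove the
isomorphism theorem (Theorem \ref{isomorphism}) and the conjecture (Theorem
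\ref{rigidity}).

\section{Preliminaries}\label{s:prelim}

Manifolds are Hausdorff and second countable. Let $G$ be a Lie groupoid over $M$ with
source $s$ and target $t$, let $A=\ker(ds)|_M$ be its Lie algebroid with anchor $\rho$,
and put $\cO=C^\infty(M)$. For $\alpha\in\Gamma(A)$, inversion carries the right invariant
vector field of $\alpha$ to a left invariant field $\alpha^L$, and
\[
[\alpha^L,\beta^L]=[\alpha,\beta]^L,\quad (f\alpha)^L=(s^*f)\,\alpha^L,\quad
dt(\alpha^L)=0,\quad ds(\alpha^L)=\rho(\alpha).
\]
The left invariant fields identify $\ker(dt)$ with $s^*A$. The right invariant fields
identify $\ker(ds)$ with $t^*A$, and they commute with the left invariant ones.

Write $G_p$ for the manifold of strings $(g_1,\dots,g_p)$ with $s(g_i)=t(g_{i+1})$, with
$G_0=M$. The maps $t,s:G_p\to M$ are $t(g_1)$ and $s(g_p)$. The face map $d_i$ drops $g_1$
for $i=0$, drops $g_p$ for $i=p$, and multiplies $g_i$ with $g_{i+1}$ otherwise; on $G_1$
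we have $d_0=s$ and $d_1=t$. A function or section on $G_p$ is \emph{normalized} if it
vanishes whenever some $g_i$ is a unit. The normalized functions form a dg algebra
$C=\bigoplus_pC^p$, with $C^0=\cO$, differential $\delta=\sum_i(-1)^id_i^*$ and product
\[ (ff')(g_1,\dots,g_{k+p})=f(g_1,\dots,g_k)\,f'(g_{k+1},\dots,g_{k+p}). \]
On the infinitesimal side, $\Omega(A)=\Gamma(\Lambda A^*)$ is a dg algebra with the Koszul
differential.

Let $E=\bigoplus_jE^j$ be a graded vector bundle over $M$. Each $\Gamma(E^j)$ is a
finitely generated projective $\cO$-module. Hence the normalized sections of $t^*E$ over
the manifolds $G_p$, and the $E$-valued forms on $A$, are
\[ \hat C(G,E)=\Gamma(E)\otimes_{\cO}C,\qquad \Omega(A,E)=\Gamma(E)\otimes_{\cO}\Omega(A), \]
both graded by total degree.

\begin{definition}
A unital representation up to homotopy of $G$ on $E$ is a differential $D$ making
$\hat C(G,E)$ a right dg $C$-module. A representation up to homotopy of $A$ on $E$ is a
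differential making $\Omega(A,E)$ a right dg $\Omega(A)$-module. Morphisms are maps of dg
modules. The categories are denoted $\URRep(G)$ and $\RRep(A)$, and the cohomologies
$H(G,E)$ and $H(A,E)$.
\end{definition}

As in \cite{AS}, we work with normalized cochains throughout. To pass to the signs of
that paper, multiply cochains on $G_p$ by $(-1)^{p(p-1)/2}$ and identify
$e\otimes\omega\in\Omega(A,E)$ with $(-1)^{|e||\omega|}\omega\otimes e$.

A manifold is \emph{homologically $l$-connected} if it has the real cohomology of a point
in degrees $\le l$. Every $l$-connected manifold has this property. The following is
\cite[Theorem 2]{Crainic} for the zero Lie algebroid; see also \cite{Buchdahl}.

\begin{fact}\label{derham}
Let $P\to B$ be a surjective submersion with homologically $l$-connected fibers. The de
Rham complex of smooth forms along the fibers has cohomology $C^\infty(B)$ in degree $0$,
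and no cohomology in degrees $1,\dots,l$.
\end{fact}

For the conjecture we also need normalized Haar systems (\cite{Crainic},
\cite[\S 11]{CMe}).

\begin{fact}\label{haar}
If $G$ is proper, there are compactly supported probability measures $\mu_x$ on the fibers
$s^{-1}(x)$ such that right multiplication by any arrow $g$ takes $\mu_{t(g)}$ to
$\mu_{s(g)}$, and $x\mapsto\int\varphi\,d\mu_x$ is smooth for every
$\varphi\in C^\infty(G)$.
\end{fact}

\section{Differentiation of representations up to homotopy}\label{s:diff}

\subsection{Differentiating cochains}

For $\alpha\in\Gamma(A)$ and $p\geq1$, let $R_\alpha:C^p\to C^{p-1}$ apply $\alpha^L$ to
the last arrow and then set that arrow equal to a unit. The van Est map \cite{WX} is the
identity on $C^0$, and on $C^p$ it is
\begin{equation}\label{vanest}
\Psi(f)(\alpha_1,\dots,\alpha_p)=\sum_{\sigma\in S_p}\sgn(\sigma)\,
R_{\alpha_{\sigma(1)}}\cdots R_{\alpha_{\sigma(p)}}f .
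\end{equation}
We assume none of its properties, since they will follow from Proposition \ref{splitting}.

Write the points of $G_{p+1}$ as $(g_1,\dots,g_p;h)$. Forgetting $h$ is a surjective
submersion $G_{p+1}\to G_p$, equal to $t$ when $p=0$. Its fibers are $t$-fibers of $G$,
and the fields $\alpha^L$, acting on $h$, identify its vertical bundle with $s^*A$. Put
\[
W^{p,q}=\{w\in\Gamma(G_{p+1},s^*\Lambda^qA^*):\ w=0\text{ if one of }g_1,\dots,g_p
\text{ is a unit}\}.
\]
There is no condition on $h$. Let $d:W^{p,q}\to W^{p,q+1}$ be the de Rham differential
along the fibers, that is, the Koszul formula with $\alpha^L$ in place of $\rho(\alpha)$.
Let $\delta=\sum_{i=0}^{p+1}(-1)^id_i^*:W^{p,q}\to W^{p+1,q}$, which involves all faces
except the one that drops $h$:
\begin{align*}
(\delta w)(g_1,\dots,g_{p+1};h)={}&w(g_2,\dots,g_{p+1};h)
+\sum_{i=1}^p(-1)^iw(\dots,g_ig_{i+1},\dots;h)\\
&+(-1)^{p+1}w(g_1,\dots,g_p;g_{p+1}h).
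\end{align*}
Finally, let $f\in C^k$ act by
\[ (fw)(g_1,\dots,g_{k+p};h)=f(g_1,\dots,g_k)\,w(g_{k+1},\dots,g_{k+p};h), \]
so that $f\in\cO$ acts as multiplication by $t^*f$.

Exactly as for $C$, the operator $\delta$ preserves normalization, squares to zero and
satisfies the Leibniz rule. It commutes with $d$ because the $\alpha^L$ are left
invariant. Also $d(fw)=f\,dw$, because $f$ does not depend on $h$. Thus
\[ W=\bigoplus_{p,q}W^{p,q},\qquad \partial=\delta+(-1)^pd, \]
is a left dg $C$-module. The functions independent of $h$ form a dg submodule
$C\subset W^{\bullet,0}$. The pull-back $s^*:\Omega(A)\to W^{0,\bullet}$ is a chain map,
since it intertwines the Koszul formulas and $s(gh)=s(h)$.

\begin{proposition}\label{splitting}
Let $U\subset W$ consist of the elements that vanish whenever $h$ is a unit.
\begin{enumerate}
\item[a)] Every element of $W$ has the form $u'+\partial u+s^*\omega$ for unique
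$u',u\in U$ and $\omega\in\Omega(A)$.
\item[b)] $N=U\oplus\partial U$ is a dg $C$-submodule of $W$. The map
$\kappa(u'+\partial u)=u$ on $N$ satisfies $\partial\kappa+\kappa\partial=\mathrm{id}$ and
$\kappa(fn)=(-1)^{|f|}f\kappa(n)$.
\item[c)] The projection $\pi(u'+\partial u+s^*\omega)=\omega$ is a chain map, and
$\pi(f\,s^*\omega)=\Psi(f)\wedge\omega$ for all $f\in C$ and $\omega\in\Omega(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Let $X^{p,q}$ be the space of normalized sections of $s^*\Lambda^qA^*$ over $G_p$.
Setting $h$ equal to a unit defines a map $r:W^{p,q}\to X^{p,q}$ with kernel $U^{p,q}$.
By definition $U^{p,q}=X^{p+1,q}$ and $X^{0,q}=\Omega^q(A)$, so $X=U\oplus\Omega(A)$.
Define $T:X\to X$ to be $r\circ d$ on $U$ and zero on $\Omega(A)$. It maps $X^{p+1,q}$ to
$X^{p,q+1}$, so it is locally nilpotent and $1-T$ is invertible.

Let $u\in U^{p,q}$. When $h$ is a unit, every term of $\delta u$ vanishes except the last.
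Therefore
\begin{equation}\label{key}
r(\partial u)=(-1)^{p+1}(1-T)u,\qquad r(s^*\omega)=\omega=(1-T)\omega .
\end{equation}
It follows that $(u,\omega)\mapsto r(\partial u+s^*\omega)$ is a bijection
$U\oplus\Omega(A)\to X$. Since $\ker r=U$, this proves a).

b) The subspace $U$ is stable under $C$, and
$f\,\partial u=(-1)^{|f|}\big(\partial(fu)-(\delta f)u\big)$. This shows that $N$ is a
submodule and that $\kappa(fn)=(-1)^{|f|}f\kappa(n)$. Moreover
$(\partial\kappa+\kappa\partial)(u'+\partial u)=\partial u+u'$.

c) Both $N$ and $s^*\Omega(A)$ are subcomplexes, so $\pi$ is a chain map. For
$x\in X^{p,q}$ we have
\[ x-T^px=(1-T)(x+Tx+\dots+T^{p-1}x)\in(1-T)U . \]
By \eqref{key}, this gives $\pi(w)=T^pr(w)$ for $w\in W^{p,q}$. Now let $u\in U^{p,q}$. In
the Koszul formula for $du$, the bracket terms vanish when $h$ is a unit, so
\[
(Tu)(\alpha_0,\dots,\alpha_q)=\sum_i(-1)^i
R_{\alpha_i}\big(u(\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_q)\big).
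\]
Iterating yields $T^pf=\Psi(f)$ for $f\in C^p=X^{p,0}$. Likewise
$T(u\wedge s^*\omega)=Tu\wedge s^*\omega$, because $r(u\wedge s^*d\omega)=0$. Hence
$\pi(f\,s^*\omega)=T^p(f\wedge s^*\omega)=\Psi(f)\wedge\omega$.
\end{proof}

\begin{corollary}\label{dga}
The map $\Psi=\pi|_C:C\to\Omega(A)$ is a morphism of dg algebras. If $C$ acts on
$\Omega(A)$ through $\Psi$, then $\pi:W\to\Omega(A)$ is a surjective map of left dg
$C$-modules with kernel $N$.
\end{corollary}

\begin{proof}
Taking $\omega=1$ in c) gives $\Psi=\pi|_C$, which is therefore a chain map. Since
$w-s^*\pi(w)$ lies in the submodule $N=\ker\pi$, we have
$\pi(fw)=\pi(f\,s^*\pi(w))=\Psi(f)\wedge\pi(w)$. For $w\in C$ this is the multiplicativity
of $\Psi$.
\end{proof}

\subsection{Extension of scalars}

Let $E\in\URRep(G)$. For a left dg $C$-module $(V,\partial)$, consider the complex
\[ E(V)=\hat C(G,E)\otimes_CV=\Gamma(E)\otimes_{\cO}V, \]
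whose differential is the usual one on a tensor product:
\begin{equation}\label{tensor}
D(e\otimes v)=D(e)\,v+(-1)^{|e|}e\otimes\partial v,\qquad e\in\Gamma(E).
\end{equation}
The functor $V\mapsto E(V)$ is exact because $\Gamma(E)$ is projective. We have
$E(C)=\hat C(G,E)$ and $E(\Omega(A))=\Omega(A,E)$.

\begin{theorem}\label{functor}
Setting $\Psi(E)=E(\Omega(A))$ and $\Psi(\phi)=\phi\otimes\mathrm{id}$ defines a functor
\[ \Psi:\URRep(G)\to\RRep(A). \]
The map $\mathrm{id}\otimes\Psi:\hat C(G,E)\to\Omega(A,\Psi(E))$, again written $\Psi$, is
a chain map and is natural in $E$.
\end{theorem}

\begin{proof}
By Corollary \ref{dga}, $\Omega(A)$ is a dg $(C,\Omega(A))$-bimodule and
$\Psi:C\to\Omega(A)$ is a map of left dg $C$-modules. Tensor with $\hat C(G,E)$ over $C$.
\end{proof}

\begin{remark}
This is the functor of \cite[Theorem 3.14]{AS}. After the change of signs described in
Section \ref{s:prelim}, the map $\mathrm{id}\otimes\Psi$ is their map on cochains. By the
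Leibniz rule, it remains to compare the two differentials on $e\in\Gamma(E^j)$, where ours
gives $\Psi(De)$. In their signs, and in terms of their structure tensors $F_k$, the
component of $De$ on $G_k$ is $(-1)^{kj}\theta_k$, with
\[ \theta_k=F_k(s^*e)\quad(k\neq1),\qquad \theta_1=F_1(s^*e)-t^*e. \]
Applying $\Psi$ contributes the sign $(-1)^{k(j+1-k)}=(-1)^{kj}$. So the $k$-form part of
$\Psi(De)$ is
$\sum_\sigma\sgn(\sigma)R_{\alpha_{\sigma(k)}}\cdots R_{\alpha_{\sigma(1)}}\theta_k$.
This is their definition of $\hat\Psi(F_k)e$ for $k\ne1$, and of the connection
$\overline\Psi(F_1)$ applied to $e$ for $k=1$. Morphisms are compared in the same way.
\end{remark}

\section{The van Est theorem and deformations}\label{s:vanest}

In this section the source fibers of $G$ are homologically $l$-connected. By inversion,
so are the target fibers.

\subsection{The isomorphism theorem}

\begin{lemma}\label{columns}
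For each $p$, the complex $\big((W/C)^{p,\bullet},d\big)$ has no cohomology in degrees
$q\le l$.
\end{lemma}

\begin{proof}
Without the normalization condition, this is Fact \ref{derham} for $G_{p+1}\to G_p$. That
settles $q=0$, and for $q>0$ we only have to normalize a primitive. Write $g_{p+1}=h$ and,
for $1\le i\le p$, let
\[ \epsilon_i(g_1,\dots,g_{p+1})=(g_1,\dots,g_{i-1},1,g_ig_{i+1},g_{i+2},\dots,g_{p+1}). \]
This is a retraction onto $\{g_i=1\}$ that leaves $g_1,\dots,g_{i-1}$ unchanged. Hence
$P=(1-\epsilon_p^*)\cdots(1-\epsilon_1^*)$ is a projection of all fiberwise forms onto
$W^{p,\bullet}$. It commutes with $d$ by left invariance. If $w\in W^{p,q}$ equals $dv$,
then $w=Pw=d(Pv)$.
\end{proof}

The next statement contains \cite[Theorem 4.7]{AS}.

\begin{theorem}\label{isomorphism}
Assume that the source fibers of $G$ are homologically $l$-connected, and let
$E=\bigoplus_{j\ge a}E^j$ be a unital representation up to homotopy of $G$. Then
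\[ \Psi:H^n(G,E)\to H^n(A,\Psi(E)) \]
is bijective for $n\le a+l$ and injective for $n=a+l+1$.
\end{theorem}

\begin{proof}
The map $\Psi$ is the composite
\[ E(C)\longrightarrow E(W)\longrightarrow E(\Omega(A)). \]
The second arrow is surjective with kernel $E(N)$. By Proposition \ref{splitting} b), the
formula $\eta\otimes n\mapsto(-1)^{|\eta|}\eta\otimes\kappa(n)$ is well defined on
$\hat C(G,E)\otimes_CN$ and is a contracting homotopy. So the second arrow is a
quasi-isomorphism.

The first arrow is injective with cokernel $E(W/C)$. By the long exact sequence, it
suffices to show that $E(W/C)$ has no cohomology in degrees $n\le a+l$. Give
$\Gamma(E^j)\otimes_{\cO}(W/C)^{p,q}$ the \emph{weight} $2p+j$. For $e\in\Gamma(E^j)$ we
have
\[ D(e)\in\bigoplus_{k\ge0}\Gamma(E^{j+1-k})\otimes_{\cO}C^k , \]
and its $k$-th component raises the weight in \eqref{tensor} by $k+1$. The operator
$\delta$ raises the weight by $2$. Therefore
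\[ D=(-1)^{j+p}\,\mathrm{id}\otimes d+(\text{terms raising the weight}). \]

Let $x$ be a cocycle of degree $n\le a+l$. Its part of lowest weight is closed under
$\mathrm{id}\otimes d$, and all its components have $q=n-p-j\le l$. By Lemma \ref{columns}
and the projectivity of $\Gamma(E^j)$, this part equals
$(-1)^{j+p}(\mathrm{id}\otimes d)y$ for some $y$ of the same weight. Then $x-Dy$ is a
cocycle involving only larger weights. In degree $n$ all weights are at most $2n-a$, so
after finitely many repetitions we reach zero. Hence $x$ is exact.
\end{proof}

\subsection{Deformations}

The deformation complex of \cite{CM} is a subcomplex of the Chevalley--Eilenberg complex
of the Lie algebra $\Gamma(A)$ with adjoint coefficients. In degree $k$ it consists of the
skew-symmetric maps $c:\Gamma(A)^k\to\Gamma(A)$ that have a \emph{symbol}
$\sigma_c\in\Gamma(\Lambda^{k-1}A^*\otimes TM)$, meaning that
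\[ c(\ba,f\beta)=f\,c(\ba,\beta)+\sigma_c(\ba)(f)\,\beta,\qquad f\in\cO . \]
Here and below $\ba$ stands for the remaining arguments. The cohomology of this complex is
$H_{\mathrm{def}}(A)$.

We also use the Chevalley--Eilenberg complex of $\Gamma(A)$ with coefficients in $\fX(G)$,
where $\alpha$ acts by $[\alpha^L,\cdot\,]$. Both differentials are written $\dce$, and
$c\mapsto c^L$ is a chain map. Call an $\fX(G)$-valued $m$-cochain \emph{tensorial} if it
is a section of $s^*\Lambda^mA^*\otimes TG$. For such a cochain $\xi$,
\begin{equation}\label{symbol}
(\dce\xi)(\ba,f\beta)=(s^*f)\,(\dce\xi)(\ba,\beta)-(-1)^m\,\xi(\ba)(s^*f)\,\beta^L .
\end{equation}
Indeed, the terms containing $\rho(\alpha_i)f$ cancel in pairs, and the last term comes
from $(-1)^m[(s^*f)\beta^L,\xi(\ba)]$. We need two more observations.
\begin{enumerate}
\item[(i)] The tensorial cochains with values in $\ker(ds)\cong t^*A$ form the complex
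$(\Gamma(A)\otimes_{\cO}W^{0,\bullet},\mathrm{id}\otimes d)$, because right invariant
fields commute with the $\alpha^L$.
\item[(ii)] If $\xi$ is tensorial, then $dt\circ\xi\in\fX(M)\otimes_{\cO}W^{0,\bullet}$ and
$dt\circ\dce\xi=(\mathrm{id}\otimes d)(dt\circ\xi)$, because
$[\alpha^L,Y](t^*f)=\alpha^L(Y(t^*f))$. Every element of
$\fX(M)\otimes_{\cO}W^{0,\bullet}$ has the form $dt\circ\xi$, as one sees by splitting $dt$.
\end{enumerate}
By Fact \ref{derham} for $t:G\to M$ and projectivity, the complexes in (i) and (ii) are
exact in degrees $1,\dots,l$.

The case $k=l=2$ of the next theorem is \cite[Conjecture 1]{CM}, first proved in
\cite[Theorem 4.11]{AS}.

\begin{theorem}\label{rigidity}
If $G$ is proper with homologically $l$-connected source fibers, then
$H^k_{\mathrm{def}}(A)=0$ for $2\le k\le l$.
\end{theorem}

\begin{proof}
Let $c$ be a deformation cocycle of degree $k$. Since $ds$ is surjective, there is a
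tensorial $(k-1)$-cochain $\xi$ with $ds\circ\xi=(-1)^ks^*\sigma_c$. By \eqref{symbol}, the
cocycle $\zeta=c^L-\dce\xi$ is tensorial. Applied to $\zeta$, the same formula gives
$\zeta(\ba)(s^*f)\,\beta^L=0$ for all $f$ and $\beta$, so $\zeta$ takes values in
$\ker(ds)$. By (i), $\zeta$ has a tensorial primitive. Adding it to $\xi$, we may assume
that $\dce\xi=c^L$.

Since $dt\circ c^L=0$, the form $dt\circ\xi$ is closed, and its degree $k-1$ lies between
$1$ and $l$. By (ii), there is a tensorial $(k-2)$-cochain $Y$ such that $\eta=\xi-\dce Y$
takes values in $\ker(dt)\cong s^*A$. Using \eqref{symbol} for $Y$, we obtain
\begin{equation}\label{eta}
\dce\eta=c^L,\qquad
\eta(\ba,f\beta)=(s^*f)\,\eta(\ba,\beta)+(-1)^k\,Y(\ba)(s^*f)\,\beta^L .
\end{equation}

It remains to average $\eta$. Take measures $\mu_x$ as in Fact \ref{haar}. For a vector
bundle $F$ over $M$ and $v\in\Gamma(s^*F)$, put $\langle v\rangle(x)=\int v\,d\mu_x\in F_x$.
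This is an $\cO$-linear map $\Gamma(s^*F)\to\Gamma(F)$, and
$\langle\beta^L\rangle=\beta$. The flow of $\alpha^L$ covers the flow of $\rho(\alpha)$ and
moves each $s$-fiber by a right multiplication. The invariance of the measures therefore
gives $\langle\alpha^L\varphi\rangle=\rho(\alpha)\langle\varphi\rangle$ for
$\varphi\in C^\infty(G)$. Consequently
\[
\big\langle[\alpha^L,\varphi\beta^L]\big\rangle
=\big(\rho(\alpha)\langle\varphi\rangle\big)\beta+\langle\varphi\rangle[\alpha,\beta]
=\big[\alpha,\langle\varphi\beta^L\rangle\big].
\]
The fields $\varphi\beta^L$ span $\Gamma(\ker dt)$, so averaging commutes with $\dce$ on
cochains with values in $\ker(dt)$. By \eqref{eta}, $\langle\eta\rangle$ is a deformation
cochain with symbol $(-1)^k\langle ds\circ Y\rangle$, and $\dce\langle\eta\rangle=c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC1} C. Arias Abad and M. Crainic, Representations up to homotopy of Lie
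algebroids, \emph{J. Reine Angew. Math.} 663 (2012), 91--126.

\bibitem{AC2} C. Arias Abad and M. Crainic, Representations up to homotopy and Bott's
spectral sequence for Lie groupoids, \emph{Adv. Math.} 248 (2013), 416--452.

\bibitem{AS} C. Arias Abad and F. Sch\"atz, Deformations of Lie brackets and
representations up to homotopy, \emph{Indag. Math.} 22 (2011), 27--54. Numbering as in
arXiv:1006.1550.

\bibitem{Block} J. Block, Duality and equivalence of module categories in noncommutative
geometry, in \emph{A celebration of the mathematical legacy of Raoul Bott}, CRM Proc.
Lecture Notes 50, Amer. Math. Soc., 2010.

\bibitem{Buchdahl} N. Buchdahl, On the relative de Rham sequence, \emph{Proc. Amer. Math.
Soc.} 87 (1983), 363--366.

\bibitem{CdH} A. Cabrera and M. del Hoyo, Geometric differentiation of simplicial
manifolds, arXiv:2602.09885.

\bibitem{CD} A. Cabrera and T. Drummond, Van Est isomorphism for homogeneous cochains,
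\emph{Pacific J. Math.} 287 (2017), 297--336.

\bibitem{Crainic} M. Crainic, Differentiable and algebroid cohomology, van Est
isomorphisms, and characteristic classes, \emph{Comment. Math. Helv.} 78 (2003), 681--721.

\bibitem{CMe} M. Crainic and J. N. Mestre, Measures on differentiable stacks,
arXiv:1603.01673.

\bibitem{CMS} M. Crainic, J. N. Mestre and I. Struchiner, Deformations of Lie groupoids,
arXiv:1510.02530.

\bibitem{CM} M. Crainic and I. Moerdijk, Deformations of Lie brackets: cohomological
aspects, \emph{J. Eur. Math. Soc.} 10 (2008), 1037--1059.

\bibitem{Dorsch} F. Dorsch, Differentiation and van Est theory of simplicial manifolds,
arXiv:2612.29635.

\bibitem{LBM} D. Li-Bland and E. Meinrenken, On the van Est homomorphism for Lie
groupoids, \emph{Enseign. Math.} 61 (2015), 93--137.

\bibitem{Marcut} I. M\u{a}rcu\c{t}, Rigidity around Poisson submanifolds, \emph{Acta Math.}
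213 (2014), 137--198.

\bibitem{MS} E. Meinrenken and M. A. Salazar, Van Est differentiation and integration,
\emph{Math. Ann.} 376 (2020), 1395--1428.

\bibitem{SV} G. Sparano and L. Vitagliano, Deformation cohomology of Lie algebroids and
Morita equivalence, \emph{C. R. Math.} 356 (2018), 376--381.

\bibitem{WX} A. Weinstein and P. Xu, Extensions of symplectic groupoids and quantization,
\emph{J. Reine Angew. Math.} 417 (1991), 159--189.

\end{thebibliography}
\end{document}
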